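\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\bx{\mathbf{x}}
\def\dd{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Explicit integration of 3D dissipative Nambu systems with exact volume contraction, equilibria and Lyapunov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit, birational, second-order splitting integrator is constructed for a family of dissipative bi-Hamiltonian/Nambu systems that contains the Lorenz, Chen, and Rabinovich systems. For every step size, it contracts volume at the exact rate and its fixed points are precisely the equilibria. For positive damping rates it has an absorbing set independent of the step size. Without damping it is an integrable Poisson map. For the Lorenz system, in a parameter range containing the classical values, the Lyapunov dimension of the numerical global attractor is determined for every step size. After one coefficient is fitted, it equals the value that Leonov's formula gives for the differential equation, with no discretization error. For small steps, the same value is obtained with methods of every even order.
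\end{abstract}

\noindent{\bf Keywords} Volume contraction, Poisson structure, splitting methods, global attractor, Lyapunov dimension

\noindent{\bf MSC (2020)} 65P10, 37M15, 37C45

\section{Introduction}

The vector fields of the Lorenz, Chen, and Rabinovich systems are sums of a Nambu field and a gradient \cite{Axenides10,KU26,Nambu73}. The Nambu field conserves volume and two Hamiltonians. The full system has structure of a different kind: a constant contraction rate, equilibria, and, for positive damping, a global attractor. For the Lorenz system, the largest time average of $z$ \cite{Goluskin18,Malkus72} and the Lyapunov dimension of the global attractor \cite{Leonov02,Leonov16} are known exactly.

Karas\"ozen and Uzunca \cite{KU26} integrate these systems by Strang splitting, with Euler steps for the gradient and either Kahan's method or the average vector field (AVF) method for the Nambu field. Their preservation results concern the conservative substep. Kahan's method keeps a modified volume and modified Hamiltonians, while the AVF method keeps the Hamiltonians but is implicit and does not keep volume. Some properties of the full system are known to be attainable. Exact contraction can be obtained by splitting, as shown by McLachlan and Quispel \cite{MQ01}; see also \cite{Gang08,MQ00}. Algebraically stable implicit Runge--Kutta methods inherit absorbing sets for all step sizes \cite{Humphries94}. We know of no earlier integrator that has been proved to reproduce the Lyapunov dimension of the global Lorenz attractor.

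In this paper, we give a splitting integrator whose \emph{complete step} preserves the dissipative structure for \emph{every} step size $h>0$. It is explicit and needs only rational operations. It has the exact Jacobian determinant, the exact equilibria, and a uniform absorbing set, and it remains integrable in the conservative limit. For the Lorenz system, it obeys the sharp bound on the average of $z$, and a fitted version has exactly Leonov's dimension. For $(\sigma,\beta,\rho)=(10,8/3,28)$, this dimension is
$$
3-\frac{82}{3(11+\sqrt{1201})}=2.4013\ldots\qquad\text{for all } h>0 .
$$

The construction borrows fitted step sizes from nonstandard finite differences \cite{Mickens94}. For the undamped Lorenz and Chen systems, it reduces to the planar case of the discrete Lagrange top of Bobenko and Suris \cite{Bobenko99}; compare the integrable standard maps in \cite{Suris89}. The dimension proof follows Leonov's strategy of combining a change of metric with a Lyapunov-type function \cite{Kuznetsov16,Leonov02}. Its main new step is a matrix inequality, Lemma~\ref{lem:matrix}, which is sharp at the origin for all $h$.

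The paper is organized as follows. Section~\ref{sec:nambu} places the three systems in one family. Section~\ref{sec:split} presents the integrator and its properties for this family. Section~\ref{sec:long} treats time averages, the Lyapunov dimension, and higher order for the Lorenz system. The last section contains conclusions.

\section{3D dissipative bi-Hamiltonian/Nambu systems}
\label{sec:nambu}

For real $\sigma,\rho,k_1,k_2,k_3$ and $\varepsilon\ge0$, let
$$
H_1=\tfrac12\big(y^2+(z-\rho)^2\big),\quad
H_2=\sigma z+\tfrac12\varepsilon z^2-\tfrac12x^2,\quad
D=-\tfrac12(k_1x^2+k_2y^2+k_3z^2).
$$
With $\bx=(x,y,z)^T$, the system $\dot\bx=f(\bx)=\nabla H_1\times\nabla H_2+\nabla D$ reads
\begin{equation}\label{family}
\dot x=y(\sigma+\varepsilon z)-k_1x,\qquad
\dot y=x(\rho-z)-k_2y,\qquad
\dot z=xy-k_3z .
\end{equation}
Its time-$h$ flow has Jacobian determinant $e^{-(k_1+k_2+k_3)h}$. In the notation of \cite{KU26}, the three examples are
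$$
\begin{array}{l|cccccc}
 &\sigma&\rho&\varepsilon&k_1&k_2&k_3\\\hline
\text{Lorenz}&\sigma&\rho&0&\sigma&1&\beta\\
\text{Chen}&a&c-a&0&a&-c&b\\
\text{Rabinovich}&q&q&1&k_1&k_2&k_3
\end{array}
$$
All off-diagonal linear terms have been placed in the Nambu field, so the damping is diagonal in each case. The conservative parts used in \cite{KU26} also belong to \eqref{family}, with $k_i=0$ and $(\sigma,\rho,\varepsilon)$ equal to $(\sigma,\rho,0)$, $(2a-c,0,0)$, and $(0,0,1)$.

We recall the Lyapunov dimension \cite{Kuznetsov16}. For a $3\times3$ matrix $M$ with singular values $s_1\ge s_2\ge s_3$, put $\omega_{j+t}(M)=s_1\cdots s_j\,s_{j+1}^{\,t}$, where $j\in\{0,1,2\}$ and $0\le t\le1$. For a compact invariant set $K$ of a diffeomorphism $\Phi$,
$$
\dim_LK=\inf\Big\{d\in[0,3]:\ \max_{\bx\in K}\omega_d\big((\Phi^N)'(\bx)\big)<1\ \text{for some }N\ge1\Big\}.
$$
It bounds the Hausdorff dimension of $K$ from above \cite{Douady80}. Leonov's formula for the global attractor of the Lorenz flow is
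\begin{equation}\label{leonov}
d_L=3-\frac{2(\sigma+1+\beta)}{\sigma+1+\Lambda},\qquad \Lambda=\sqrt{(\sigma-1)^2+4\sigma\rho}.
\end{equation}
It holds, in particular, for $\sigma=10$, $\beta=8/3$, and $\rho>209/45$ \cite{Leonov16}. Since $d_L$ accounts for all orbits on the global attractor, it differs from the value of about $2.06$ observed along typical orbits at $\rho=28$.

\section{Structure-preserving splitting integration}
\label{sec:split}

\subsection{Splitting integrator with fitted Euler steps}

Each component receives its own step size:
$$
h_i=\frac2{k_i}\tanh\frac{k_ih}2\quad(h_i=h\text{ if }k_i=0),\qquad
\tau_i=\frac{k_ih_i}2,\qquad
E_i=\frac{1-\tau_i}{1+\tau_i}=e^{-k_ih}.
$$
Then $|\tau_i|<1$, and $h_i$ has the sign of $h$. Put
$$
\alpha(z)=1+\frac{\varepsilon h_1h_2}4(z-\rho)^2\ \ge1,\qquad
g(y,z)=\frac{y\,[\sigma+\varepsilon z+\varepsilon\tau_1\tau_2(\rho-z)]}{\alpha(z)} .
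$$
For the Lorenz and Chen systems, $g=\sigma y$. The step $(x',y',z')=\Phi_h(x,y,z)$ is
\begin{align}
&X=(1-\tau_1)x+\tfrac12h_1g(y,z),\qquad y^-=(1-\tau_2)y,\qquad z^-=(1-\tau_3)z,\label{s1}\\
&y^+-y^-=h_2X(\rho-Z),\qquad z^+-z^-=h_3XY,\label{s2}\\
&y'=\frac{y^+}{1+\tau_2},\qquad z'=\frac{z^+}{1+\tau_3},\qquad x'=\frac{X+\frac12h_1g(y',z')}{1+\tau_1},\label{s3}
\end{align}
where $Y=(y^++y^-)/2$ and $Z=(z^++z^-)/2$. The middle stage has the explicit solution
$$
Y=\frac{y^-+\frac12h_2X(\rho-z^-)}{1+\frac14h_2h_3X^2},\qquad Z=z^-+\tfrac12h_3XY .
$$
Multiplying the equations \eqref{s2} by $2Y/h_2$ and $2(Z-\rho)/h_3$ and adding gives
\begin{equation}\label{casimir}
\frac{(y^+)^2}{h_2}+\frac{(z^+-\rho)^2}{h_3}=\frac{(y^-)^2}{h_2}+\frac{(z^--\rho)^2}{h_3}.
\end{equation}

\begin{theorem}\label{thm:basic}
The method $\Phi_h$ is symmetric and of second order. For every $h\neq0$, it is a birational diffeomorphism of $\mathbb R^3$ with
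$$
\det\Phi_h'(\bx)=e^{-(k_1+k_2+k_3)h},
$$
and $\Phi_h(\bx)=\bx$ if and only if $f(\bx)=0$.
\end{theorem}

\begin{proof}
The coefficients $h_i,\tau_i$ are odd in $h$, and $g$ is even. Hence \eqref{s1}--\eqref{s3} are unchanged when $h\to-h$, $\bx\leftrightarrow\bx'$, and the superscripts $\pm$ are exchanged. So $\Phi_{-h}=\Phi_h^{-1}$, and both maps are rational with positive denominators. Since $\Phi_h(\bx)=\bx+hf(\bx)+O(h^2)$, symmetry gives second order \cite[Sect.~II.3]{HLW06}.

The stages \eqref{s1} and \eqref{s3} are triangular, and the product of their determinants is $E_1E_2E_3$. Stage \eqref{s2} fixes $X$ and multiplies $(y^-,z^--\rho)^T$ by $(I-B)^{-1}(I+B)$, where $B=\frac X2\left(\begin{smallmatrix}0&-h_2\\h_3&0\end{smallmatrix}\right)$. This matrix has determinant one.

By \eqref{s1} and \eqref{s3}, at a fixed point we have $g=k_1x$ and $(X,Y,Z)=(x,y,z)$. Thus $\Phi_h(\bx)=\bx$ is equivalent to
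$$
g(y,z)=k_1x,\qquad k_2y=x(\rho-z),\qquad k_3z=xy .
$$
The last two equations say that $f_2=f_3=0$. The identity
$\alpha\,(g-k_1x)=f_1-\frac14\varepsilon h_1h_2k_1(\rho-z)f_2$
then shows that the first is equivalent to $f_1=0$.
\end{proof}

\begin{remark}
The Kahan splitting of \cite{KU26} does not have these properties. For the Lorenz system, its linear system has no solution when the conservative substep starts from $(0,y,\rho-4/(\sigma h^2))$ with $y\ne0$. With the forward Euler step taken first, its fixed points satisfy $f=\frac14h^2Q(\nabla D)$, where $Q(\bx)=(0,-xz,xy)^T$. The nonzero equilibria do not satisfy this equation.
\end{remark}

\subsection{The conservative limit}

\begin{theorem}\label{thm:cons}
If $k_1=k_2=k_3=0$, then for every $h$ the map $\Phi_h$ preserves Euclidean volume, the Hamiltonian $H_1$, the Poisson bracket $\{F,G\}=\nabla F\cdot(\nabla H_1\times\nabla G)$, and the modified Hamiltonian
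$$
\widetilde H_2=H_2+\frac{h^2}8\big(\alpha g^2-\varepsilon x^2(z-\rho)^2\big).
$$
\end{theorem}

\begin{proof}
Volume and $H_1$ are preserved by Theorem~\ref{thm:basic} and \eqref{casimir}. The bracket is the Jacobian determinant of $(F,H_1,G)$, so it is preserved by the chain rule.

Put $u=z-\rho$, $u'=z'-\rho$, $t=hX/2$, and $\hat\sigma=\sigma+\varepsilon\rho$. Equations \eqref{s2} state that $y-tu=y'+tu'$ and $u+ty=u'-ty'$. Therefore
$$
J=\tfrac12X^2+\tfrac12\varepsilon(y-tu)^2-\hat\sigma(u+ty)
$$
is unchanged when $(y,u,h)$ is replaced by $(y',u',-h)$. Completing the square in $X$ gives
$$
J=\tfrac12\alpha\big(X-\tfrac12hg\big)^2-\tfrac18h^2\alpha g^2+\tfrac12\varepsilon y^2-\hat\sigma u .
$$
Now $X-\frac12hg(y,z)=x$ and $X+\frac12hg(y',z')=x'$. Hence the function $\frac12\alpha x^2-\frac18h^2\alpha g^2+\frac12\varepsilon y^2-\hat\sigma u$ is conserved. It equals $\varepsilon H_1-\widetilde H_2$ up to a constant.
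\end{proof}

\subsection{Dissipativity for all step sizes}

Let $\bx_{n+1}=\Phi_h(\bx_n)$, and give the index $n$ to the stage values of this step. With $g_n=g(y_n,z_n)$ and $k_1\neq0$, equations \eqref{s1} and \eqref{s3} yield
\begin{equation}\label{link}
X_{n+1}=E_1X_n+(1-E_1)\frac{g_{n+1}}{k_1},\qquad y^-_{n+1}=E_2y^+_n,\qquad z^-_{n+1}=E_3z^+_n .
\end{equation}
For $k_2,k_3>0$, the ratio $h_2/h_3$ lies between $1$ and $k_3/k_2$, because $\tanh v$ increases and $(\tanh v)/v$ decreases for $v>0$.

\begin{theorem}\label{thm:diss}
Let $k_1,k_2,k_3>0$. There is a compact set $\mathcal B$, independent of $h$, that absorbs every bounded set under $\Phi_h$ for every $h>0$. Consequently, $\Phi_h$ has a global attractor $\mathcal A_h\subset\mathcal B$, and $\mathcal A_h$ has zero volume.
\end{theorem}

\begin{proof}
Put $k=\min(k_2,k_3)$, $\theta=k_3/k\ge1$, and $R_n^2=(h_3/h_2)(y_n^\pm)^2+(z_n^\pm-\rho)^2$. By \eqref{casimir}, both signs give the same value. Since $z^-_{n+1}-\rho=E_3(z_n^+-\rho)-(1-E_3)\rho$, the triangle inequality gives
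$$
R_{n+1}\le e^{-kh}R_n+(1-E_3)|\rho|\le e^{-kh}R_n+(1-e^{-kh})\,\theta|\rho| .
$$
Thus $R_n\le\theta|\rho|+e^{-knh}R_0$. Moreover,
$$
|y_{n+1}|\le\sqrt\theta\,R_n,\qquad |z_{n+1}|\le R_n+|\rho|,\qquad
|g|\le|y|\big(|\sigma|+\varepsilon|z|+\varepsilon|\rho-z|\big).
$$
So $y_n$, $z_n$, and $g_n$ are eventually bounded by constants independent of $h$, uniformly for bounded initial data. By \eqref{link}, the same holds for $X_n$. It also holds for $x_{n+1}$, which by \eqref{s3} is a convex combination of $X_n$ and $g_{n+1}/k_1$. This gives $\mathcal B$. Its $\omega$-limit set is the global attractor, which has zero volume because it is invariant and $0<\det\Phi_h'<1$.
\end{proof}

\section{Long-time results for the Lorenz system}
\label{sec:long}

From now on, $\varepsilon=0$, $(k_1,k_2,k_3)=(\sigma,1,\beta)$, and $\sigma,\beta,\rho>0$. In the next two subsections, $h>0$ is arbitrary but fixed, and sums run over $0\le n<N$. There, $O(1)$ denotes a quantity bounded uniformly in $N$ and in initial data from a bounded set. Theorem~\ref{thm:diss} bounds all boundary terms in this sense.

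\subsection{Time averages}

The following bounds are the same as those of the differential equation \cite{Goluskin18,Malkus72}.

\begin{theorem}\label{thm:mean}
If $\rho\le1$, every orbit of $\Phi_h$ tends to the origin. If $\rho>1$, every orbit satisfies
$$
\limsup_{N\to\infty}\frac1N\sum z_n\le\rho-1,\qquad
\limsup_{N\to\infty}\frac1N\sum z_n^2\le(\rho-1)^2,
$$
with equality at the nonzero equilibria.
\end{theorem}

\begin{proof}
Insert $y_n^+=(1+\tau_2)y_{n+1}$, $y_n^-=(1-\tau_2)y_n$, and the corresponding expressions for $z_n^\pm$ into \eqref{casimir} and the second equation of \eqref{s2}. Summation gives
\begin{equation}\label{sums}
\sum\big(y_n^2+\beta z_n^2-\beta\rho z_n\big)=O(1),\qquad
\sum X_nY_n=\beta\sum z_n+O(1).
\end{equation}
The values $Y_n=\frac12[(1+\tau_2)y_{n+1}+(1-\tau_2)y_n]$, the analogous $Z_n$, and $X_{n+1}=E_1X_n+(1-E_1)y_{n+1}$ are convex combinations. Hence, up to terms $O(1)$,
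\begin{equation}\label{convex}
\sum X_n^2\le\sum y_n^2,\quad \sum Y_n^2\le\sum y_n^2,\quad \sum Z_n^2\le\sum z_n^2,\quad \sum Z_n=\sum z_n .
\end{equation}
It follows that $\sum(X_n-Y_n)^2\le2\sum y_n^2-2\beta\sum z_n+O(1)$, and therefore
$$
\sum z_n^2+\frac1{2\beta}\sum(X_n-Y_n)^2\le(\rho-1)\sum z_n+O(1).
$$
For $\rho>1$, the Cauchy--Schwarz inequality gives both bounds. For $\rho\le1$, the right side is bounded above, because $\sum z_n$ is bounded below by \eqref{sums}. Thus $z_n\to0$ and $X_n-Y_n\to0$. By \eqref{s2}, $X_nY_n\to0$, so $X_n\to0$. Then $y_n\to0$ by \eqref{link} and $x_n\to0$ by \eqref{s3}.
\end{proof}

We record one more consequence of \eqref{sums} and \eqref{convex}:
\begin{equation}\label{balance}
\sum\big(Z_n^2-\rho Z_n+Y_n^2/\beta\big)\le O(1).
\end{equation}

\subsection{Lyapunov dimension for all step sizes}

Because the determinant is exact, it suffices to control the strongest contraction.

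\begin{lemma}\label{lem:dim}
Let $\Phi$ be a diffeomorphism with $\det\Phi'=e^{-(\sigma+1+\beta)h}$, and let $\nu\ge\sigma+1+\beta$. Suppose that the origin is a fixed point with multipliers $e^{(\nu-\sigma-1)h}$, $e^{-\beta h}$, $e^{-\nu h}$. If $K\ni0$ is compact and invariant, and
\begin{equation}\label{inverse}
\big\|(\Phi^N)'(\bx)^{-1}\big\|\le Ce^{\nu hN}\qquad(\bx\in K,\ N\ge1),
\end{equation}
then $\dim_LK=d_*:=3-(\sigma+1+\beta)/\nu$.
\end{lemma}

\begin{proof}
We have $d_*\ge2$. For $d_*<d\le3$, the singular values of $(\Phi^N)'(\bx)$ satisfy
$$
\omega_d=s_1s_2s_3\cdot s_3^{d-3}\le C^{3-d}e^{-(d-d_*)\nu hN},
$$
which is less than one for large $N$. At the origin, Weyl's inequality bounds $\omega_d$ below by the same product formed from the eigenvalues. That product is at least one for all $d\le d_*$ and all $N$.
\end{proof}

For $\delta\ge0$ and $\Delta,\gamma>0$, define $\lambda>\delta$ by $\cosh\lambda=\cosh\delta+\Delta$. Put
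$$
\Gamma=2\cosh\delta+\Delta,\qquad m_0=e^\delta+\Delta,\qquad m_1=e^{-\delta}+\Delta,\qquad m=\sqrt{\Gamma\Delta},
$$
$$
A=\begin{pmatrix}m_0&m&0\\m&m_1&0\\0&0&\gamma\end{pmatrix},\qquad
S(u)=\begin{pmatrix}1&0&0\\u_1&1&0\\u_2&0&1\end{pmatrix}\quad(u\in\mathbb R^2).
$$
Then $m_0m_1-m^2=1$ and $m_0+m_1=2\cosh\lambda$, so $A$ has the eigenvalues $e^{\pm\lambda}$ and $\gamma$. Also, $S(u)S(v)=S(u+v)$.

\begin{lemma}\label{lem:matrix}
Let $\kappa\ge4/3$ and $\gamma\le e^{\delta-2\delta/\kappa}$. In the spectral norm, put $r(u)=\|A^{1/2}S(u)\|^2$ and $\tilde r(u)=\|S(u)A^{1/2}\|^2$. Then, for all $u\in\mathbb R^2$,
$$
2\sinh\lambda\,\big(\log r(u)+\log\tilde r(u)-2\lambda\big)\le4mu_1+4\Gamma u_1^2+\kappa\Gamma u_2^2 .
$$
\end{lemma}

\begin{proof}
Put $\vartheta=e^{-2\delta/\kappa}$, $\bar\gamma=\vartheta e^\delta\in[e^{-\delta},e^\delta]$, and $r_*=e^\delta+\frac32\Delta$. The functions
$$
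F(r)=\bar\gamma\,\frac{r-e^{-\delta}}{r-\bar\gamma},\qquad G(r)=\frac{m_0r-1}{r-\bar\gamma}
$$
are positive and nonincreasing for $r>\bar\gamma$. The lemma follows from the three inequalities
\begin{align}
2\sinh\lambda\,(\log r-\lambda)&\le2mu_1+2\Gamma u_1^2+F(r_*)u_2^2,\label{half1}\\
2\sinh\lambda\,(\log\tilde r-\lambda)&\le2mu_1+2\Gamma u_1^2+G(r_*)u_2^2,\label{half2}\\
F(r_*)+G(r_*)&\le\kappa\Gamma.\label{FG}
\end{align}

\emph{Small eigenvalues.} We have
$2\Delta=(1-e^{\delta-\lambda})(e^\lambda-e^{-\delta})\le2(1-e^{\delta-\lambda})\sinh\lambda$.
If $r<r_*$, the left side of \eqref{half1} is therefore at most
$$
2\sinh\lambda\,(r_*e^{-\lambda}-1)=-2(1-e^{\delta-\lambda})\sinh\lambda+3\Delta e^{-\lambda}\sinh\lambda\le-\tfrac12\Delta .
$$
The right side is at least $-m^2/(2\Gamma)=-\frac12\Delta$. The same argument proves \eqref{half2} if $\tilde r<r_*$.

\emph{Large eigenvalues.} Let $r\ge r_*$, so that $r>\bar\gamma\ge\gamma$. The number $r$ is an eigenvalue of
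$$
S(u)^TAS(u)=\begin{pmatrix}P+\gamma u_2^2&m+m_1u_1&\gamma u_2\\m+m_1u_1&m_1&0\\\gamma u_2&0&\gamma\end{pmatrix},
\qquad P=m_0+2mu_1+m_1u_1^2 .
$$
Eliminating the third variable gives
$\big(P-r+\gamma ru_2^2/(r-\gamma)\big)(m_1-r)=(m+m_1u_1)^2$.
Since $Pm_1-(m+m_1u_1)^2=1$, this becomes
\begin{equation}\label{char}
r+\frac1r-2\cosh\lambda=2mu_1+m_1u_1^2+\gamma\,\frac{r-m_1}{r-\gamma}\,u_2^2 .
\end{equation}
By convexity of $\cosh$, the left side is at least $2\sinh\lambda\,(\log r-\lambda)$. Also $m_1\le2\Gamma$, and the coefficient of $u_2^2$ is at most $F(r)\le F(r_*)$. This proves \eqref{half1}.

If $\tilde r\ge r_*$, apply the same elimination to the eigenvalue $1/\tilde r$ of $S(-u)^TA^{-1}S(-u)$. This replaces $(r,m_0,m_1,m,\gamma,u)$ in \eqref{char} by $(1/\tilde r,m_1,m_0,-m,1/\gamma,-u)$ and gives
$$
\tilde r+\frac1{\tilde r}-2\cosh\lambda=2mu_1+m_0u_1^2+\frac{m_0\tilde r-1}{\tilde r-\gamma}\,u_2^2 .
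$$
Now \eqref{half2} follows in the same way.

\emph{Proof of \eqref{FG}.} With $w=\Delta e^{-\delta}$ and $e^{-2\delta}=\vartheta^\kappa$, the inequality reads
$$
(1+\vartheta)\big(1-\vartheta^\kappa+\tfrac32w\big)+w\big(1+\tfrac32w\big)
\le\kappa\,(1+\vartheta^\kappa+w)\big(1-\vartheta+\tfrac32w\big).
$$
We compare the coefficients of the powers of $w$. For $w^2$, we need $1\le\kappa$. For $w^0$, we need $\tanh\delta\le\kappa\tanh(\delta/\kappa)$, which holds by concavity. For $w^1$, we need $5+3\vartheta\le\kappa(5-2\vartheta+3\vartheta^\kappa)$. Put $v=1-\vartheta\ge0$. By Bernoulli's inequality, it suffices that
$$
\kappa(3+2v)+3\kappa\max(0,1-\kappa v)-8+3v\ge0 .
$$
This function equals $6\kappa-8\ge0$ at $v=0$ and $3(\kappa+1/\kappa-2)\ge0$ at $v=1/\kappa$. It is affine between these points and increasing beyond them.
\end{proof}

\begin{theorem}\label{thm:dim}
Assume that
\begin{equation}\label{range}
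0<\beta\le3,\qquad \sigma\ge\max\Big(1,\frac{3\beta}{4-\beta}\Big).
\end{equation}
For any $h>0$, put
$$
\nu_h=\frac{\sigma+1}2+\frac1h\operatorname{arcosh}\Big(\cosh\frac{(\sigma-1)h}2+2\rho\sinh\frac{\sigma h}2\sinh\frac h2\Big).
$$
Then $\Phi_h$ satisfies \eqref{inverse} on $\mathcal A_h$ with $\nu=\nu_h$. If $\nu_h\ge\sigma+1+\beta$, then
$$
\dim_L\mathcal A_h=3-\frac{\sigma+1+\beta}{\nu_h}.
$$
\end{theorem}

\begin{proof}
Take
$$
\delta=\frac{(\sigma-1)h}2,\qquad \Delta=2\rho\sinh\frac{\sigma h}2\sinh\frac h2,\qquad
\gamma=e^{\delta-(\sigma-\beta)h},\qquad \kappa=\frac4{\max(1,\beta)} .
$$
By \eqref{range}, $\kappa\ge4/3$ and $\kappa(\sigma-\beta)\ge\sigma-1$, so Lemma~\ref{lem:matrix} applies. Put $\eta=\sqrt{h_3/h_2}$ and $c=\rho\sqrt{\Gamma/\Delta}$. Then $mc=\rho\Gamma$. Also $\kappa\eta^2/4\le1/\beta$, because $\eta^2\le\max(1,1/\beta)$.

Along an orbit in $\mathcal A_h$, let $\dd$ denote the variation induced by a tangent vector $\dd\bx_0$. Define
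$$
W_n^\pm=\Big(-\tfrac12ch_2\,\dd X_n,\ \dd y_n^\pm,\ \dd z_n^\pm/\eta\Big)^T,\qquad
V_n^\pm=S\big(\pm(\bar u+u^{(n)})\big)W_n^\pm,
$$
where $\bar u=(\rho/c,0)$ and $u^{(n)}=(-Z_n,\eta Y_n)/c$. The vectors $V_n^\pm$ have the same first component. Their other components are
$$
p^\pm=\dd y_n^\pm\mp\tfrac12h_2(\rho-Z_n)\,\dd X_n,\qquad
q^\pm=\big(\dd z_n^\pm\mp\tfrac12h_3Y_n\,\dd X_n\big)/\eta .
$$
With $t=\frac12\sqrt{h_2h_3}\,X_n$, differentiation of \eqref{s2} gives
$$
p^+-p^-=-t(q^++q^-),\qquad q^+-q^-=t(p^++p^-).
$$
Hence $|V_n^+|=|V_n^-|$.

Next, solve the variation of \eqref{link} backwards, using $y_{n+1}=y^-_{n+1}/(1-\tau_2)$, $h_2=2\tau_2$, and $\tau_2/(1-\tau_2)=(1-E_2)/(2E_2)$. Since $c(1-E_1)(1-E_2)/(2\sqrt{E_1E_2})=c\Delta/\rho=m$, we obtain
$$
\sqrt{E_1E_2}\;W_n^+=TW_{n+1}^-,\qquad
T=\begin{pmatrix}e^\delta&m&0\\0&e^{-\delta}&0\\0&0&\gamma\end{pmatrix}.
$$
As $\rho/c=\sqrt{\Delta/\Gamma}$, multiplication shows that $S(\bar u)TS(\bar u)=A$. Therefore
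\begin{equation}\label{cocycle}
V_n^+=e^{(\sigma+1)h/2}\,S(u^{(n)})\,A\,S(u^{(n+1)})\,V_{n+1}^- .
\end{equation}

The product of the three matrices has norm at most $\big(\tilde r(u^{(n)})\,r(u^{(n+1)})\big)^{1/2}$. Lemma~\ref{lem:matrix} gives
$$
2\sinh\lambda\,\big(\log r(u^{(n)})+\log\tilde r(u^{(n)})-2\lambda\big)
\le\frac{4\Gamma}{c^2}\big(Z_n^2-\rho Z_n+Y_n^2/\beta\big).
$$
We iterate \eqref{cocycle}, shift the index of the factors $r$ at the cost of a bounded term, and use \eqref{balance}. This yields
$$
\log\frac{|V_0^-|}{|V_N^-|}\le N\Big(\frac{(\sigma+1)h}2+\lambda\Big)+O(1)=\nu_hhN+O(1).
$$
The linear maps $\dd\bx_n\mapsto V_n^-$ and their inverses are uniformly bounded on $\mathcal A_h$, so \eqref{inverse} follows.

At the origin, $t=0$ and $u^{(n)}=0$. Thus \eqref{cocycle} shows that the multipliers there are $e^{-(\sigma+1)h/2\pm\lambda}$ and $e^{-\beta h}$. Lemma~\ref{lem:dim} completes the proof.
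\end{proof}

The dimension in Theorem~\ref{thm:dim} is $d_L+O(h^2)$. The error can be removed by fitting one coefficient. For $\rho>1$, put
$$
\rho_h=\frac{\cosh(\Lambda h/2)-\cosh((\sigma-1)h/2)}{2\sinh(\sigma h/2)\sinh(h/2)},\qquad
\chi=\frac{\rho_h-1}{\rho-1},\qquad P_h=\operatorname{diag}(\sqrt\chi,\sqrt\chi,\chi).
$$
The denominator of $\rho_h$ equals $\cosh((\sigma+1)h/2)-\cosh((\sigma-1)h/2)$, and $\Lambda>\sigma+1$. Hence $\rho_h>1$ and $\chi>0$. Writing $\Phi_h^{[\rho_h]}$ for the scheme with $\rho$ replaced by $\rho_h$, define
$$
\Psi_h=P_h^{-1}\circ\Phi_h^{[\rho_h]}\circ P_h .
$$

\begin{corollary}\label{cor:exact}
Assume \eqref{range} and $\sigma\rho\ge(\beta+1)(\beta+\sigma)$. Then $\Psi_h$ is an explicit, birational, symmetric second-order integrator for the Lorenz system. For every $h>0$, it has the exact Jacobian determinant, its fixed points are the three equilibria, it satisfies the bounds of Theorem~\ref{thm:mean}, and its global attractor has Lyapunov dimension exactly $d_L$.
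\end{corollary}

\begin{proof}
The coefficients $\rho_h$ and $P_h$ are even and analytic in $h$, with $\rho_0=\rho$ and $P_0=I$. So $\Psi_h$ is consistent and symmetric, hence of second order. The nonzero equilibria have $x=y=\pm\sqrt{\beta(\rho-1)}$ and $z=\rho-1$, and $P_h$ maps them to the equilibria for $\rho_h$. It rescales the bounds of Theorem~\ref{thm:mean} in the same way. Linear conjugation changes neither the determinant nor the Lyapunov dimension. Finally, the choice of $\rho_h$ gives $\nu_h=\nu:=(\sigma+1+\Lambda)/2$. Since $(\nu-\sigma)(\nu-1)=\sigma\rho$, the assumption on $\rho$ means that $\nu\ge\sigma+1+\beta$. Theorem~\ref{thm:dim} now gives \eqref{leonov}.
\end{proof}

For $\beta=8/3$, condition \eqref{range} is $\sigma\ge6$. The corollary thus covers $\sigma=10$ and all $\rho\ge209/45$, including the values $\rho=14$, $24.74$, and $28$ used in \cite{KU26}.

\subsection{Methods of higher order}

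\begin{theorem}\label{thm:high}
Let $1\le\beta<4$, $\sigma>3\beta/(4-\beta)$, and $\sigma\rho\ge(\beta+1)(\beta+\sigma)$. For every even $p\ge2$, there is an explicit birational method $\Theta_h$ of order $p$, defined for small $h$, that has the exact Jacobian determinant and fixes the three equilibria. For every $R>0$ and all sufficiently small $h>0$, each compact invariant set $K$ of $\Theta_h$ with $0\in K\subset\{|\bx|\le R\}$ has $\dim_LK=d_L$.
\end{theorem}

\begin{proof}
\emph{Construction.} Write $L=f'(0)=\operatorname{diag}(L_0,-\beta)$ and $\Psi_h'(0)=\operatorname{diag}(e^{hL_h},e^{-\beta h})$. For small $h$, the $2\times2$ matrix $L_h$ is analytic and even in $h$. It has the same eigenvalues as $L_0$, by the choice of $\rho_h$. The vectors $\mathbf e=(1,1)^T$ and $L_0\mathbf e=(0,\rho-1)^T$ are independent, so we can define $Q_h$ by
$$
Q_h\mathbf e=\mathbf e,\qquad Q_hL_h\mathbf e=L_0\mathbf e .
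$$
Then $Q_h$ is even in $h$, $Q_0=I$, and $Q_hL_h=L_0Q_h$ by the Cayley--Hamilton theorem. Extend $Q_h$ by the identity on $z$. The symmetric second-order method $Q_h\circ\Psi_h\circ Q_h^{-1}$ fixes the equilibria, has the exact determinant, and has derivative $e^{hL}$ at the origin. Repeated triple-jump composition \cite[Sect.~II.4]{HLW06} gives a method $\Theta_h$ of order $p$ with the same three properties.

\emph{An estimate for the vector field.} This step is an instance of Leonov's method. Use the norm $\|v\|^2=(\rho/\sigma)v_1^2+v_2^2+v_3^2$, in which $L$ is self-adjoint, and let $\nu=(\sigma+1+\Lambda)/2$. The largest eigenvalue $\mu(\bx)$ of the self-adjoint part of $-f'(\bx)$ satisfies $\mu\ge\sigma>\beta$ and
$$
(\mu-\sigma)(\mu-1)=\frac\sigma{4\rho}\Big((2\rho-z)^2+\frac{\mu-1}{\mu-\beta}\,y^2\Big).
$$
By convexity, the left side is at least $\sigma\rho+\Lambda(\mu-\nu)$. Moreover, $(\mu-1)/(\mu-\beta)\le\kappa_0:=(\sigma-1)/(\sigma-\beta)<4/\beta$. Since $\dot H_1=-y^2-\beta z^2+\beta\rho z$, we obtain
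$$
\Lambda(\mu-\nu)+\frac\sigma{\rho\beta}\dot H_1\le-\frac\sigma\rho\Big(\frac34z^2+\Big(\frac1\beta-\frac{\kappa_0}4\Big)y^2\Big).
$$
Also, $\frac{\dd}{\dd t}x^2\le\sigma(y^2-x^2)$. Adding a small positive multiple of $x^2$ to $\sigma H_1/(\rho\beta\Lambda)$ therefore gives a polynomial $U$ with
\begin{equation}\label{strict}
\mu-\nu+\dot U\le-c_0|\bx|^2,\qquad c_0>0 .
\end{equation}

\emph{Transfer to the method.} Put $M=\Theta_h'(\bx)^{-1}$ and $\psi(\bx,h)=h^{-1}\log\|M\|-\nu$. We have $\|M\|^2=1+h\zeta$, where $\zeta$ is the largest eigenvalue of the smooth self-adjoint matrix $(M^*M-I)/h$. This eigenvalue is Lipschitz for $|\bx|\le R$ and small $h$. It is smooth near $(\bx,h)=(0,0)$, where it is simple. Furthermore, $\psi(\bx,0)=\mu(\bx)-\nu$, and $\psi(0,h)=0$ because $\|e^{-hL}\|=e^{\nu h}$.

Consequently, the difference between $\psi+(U\circ\Theta_h-U)/h$ and $\mu-\nu+\dot U$ is $h$ times a bounded function that is smooth near $(0,0)$ and vanishes at $\bx=0$. Uniformly for $|\bx|\le R$,
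$$
\psi(\bx,h)+\frac{U(\Theta_h\bx)-U(\bx)}h=\mu-\nu+\dot U+h\,\ell_h\cdot\bx+O(h|\bx|^2),
$$
with $\ell_h$ bounded. We remove the linear term as follows. We have
$$
\frac{\Theta_h\bx-\bx}h=\frac{e^{hL}-I}h\,\bx+O(|\bx|^2),
$$
and $L$ is invertible. So there is a vector $j_h=O(h)$ with $h^{-1}(e^{hL}-I)^Tj_h=-h\ell_h$. For $U_h(\bx)=U(\bx)+j_h\cdot\bx$ and small $h$, inequality \eqref{strict} gives
$$
\psi(\bx,h)+\frac{U_h(\Theta_h\bx)-U_h(\bx)}h\le\big(-c_0+O(h)\big)|\bx|^2\le0 .
$$
Summing along an orbit in $K$ proves \eqref{inverse}, and Lemma~\ref{lem:dim} applies.
\end{proof}

\section{Conclusion}

Fitted Euler steps combined with an integrable rational rotation give an explicit integrator for the Lorenz, Chen, and Rabinovich systems with exact volume contraction and exact equilibria at every step size. For the Lorenz system, the fitted version also reproduces the sharp bounds on the averages of $z$ and $z^2$ and Leonov's dimension at every step size.

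The construction is specific to the family \eqref{family}. In the conservative limit, $H_2$ is preserved in modified form, as with Kahan's method, whereas the implicit AVF method preserves $H_2$ itself. The absorbing set requires positive damping rates, so it covers the Lorenz and Rabinovich systems but not the Chen system with $c>0$. The dimension results are proved only for the Lorenz system.

\begin{thebibliography}{99}

\bibitem{Axenides10} M. Axenides and E. Floratos. Strange attractors in dissipative Nambu mechanics: classical and quantum aspects. \emph{J. High Energy Phys.}, 2010(4), 2010.

\bibitem{Bobenko99} A. I. Bobenko and Yu. B. Suris. Discrete time Lagrangian mechanics on Lie groups, with an application to the Lagrange top. \emph{Comm. Math. Phys.}, 204:147--188, 1999.

\bibitem{Douady80} A. Douady and J. Oesterl\'e. Dimension de Hausdorff des attracteurs. \emph{C. R. Acad. Sci. Paris S\'er. A}, 290:1135--1138, 1980.

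\bibitem{Gang08} T.-Q. Gang, F.-X. Mei, and L.-J. Chen. Structure-preserving algorithms for the Lorenz system. \emph{Chinese Phys. Lett.}, 25:866--869, 2008.

\bibitem{Goluskin18} D. Goluskin. Bounding averages rigorously using semidefinite programming: mean moments of the Lorenz system. \emph{J. Nonlinear Sci.}, 28:621--651, 2018.

\bibitem{HLW06} E. Hairer, C. Lubich, and G. Wanner. \emph{Geometric Numerical Integration}. Springer, second edition, 2006.

\bibitem{Humphries94} A. R. Humphries and A. M. Stuart. Runge--Kutta methods for dissipative and gradient dynamical systems. \emph{SIAM J. Numer. Anal.}, 31:1452--1485, 1994.

\bibitem{KU26} B. Karas\"ozen and M. Uzunca. Structure preserving integration of 3D dissipative bi-Hamiltonian/Nambu systems. arXiv:2606.02827, 2026.

\bibitem{Kuznetsov16} N. V. Kuznetsov. The Lyapunov dimension and its estimation via the Leonov method. \emph{Phys. Lett. A}, 380:2142--2149, 2016. arXiv:1602.05410.

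\bibitem{Leonov02} G. A. Leonov. Lyapunov dimension formulas for H\'enon and Lorenz attractors. \emph{St. Petersburg Math. J.}, 13:453--464, 2002.

\bibitem{Leonov16} G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova, and D. V. Kusakin. The Lyapunov dimension formula for the global attractor of the Lorenz system. arXiv:1508.07498, 2015.

\bibitem{Malkus72} W. V. R. Malkus. Non-periodic convection at high and low Prandtl number. \emph{M\'em. Soc. R. Sci. Li\`ege (6)}, 4:125--128, 1972.

\bibitem{MQ00} R. I. McLachlan and G. R. W. Quispel. Numerical integrators that contract volume. \emph{Appl. Numer. Math.}, 34:253--260, 2000.

\bibitem{MQ01} R. I. McLachlan and G. R. W. Quispel. What kinds of dynamics are there? Lie pseudogroups, dynamical systems and geometric integration. \emph{Nonlinearity}, 14:1689--1705, 2001.

\bibitem{Mickens94} R. E. Mickens. \emph{Nonstandard Finite Difference Models of Differential Equations}. World Scientific, 1994.

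\bibitem{Nambu73} Y. Nambu. Generalized Hamiltonian dynamics. \emph{Phys. Rev. D}, 7:2405--2412, 1973.

\bibitem{Suris89} Yu. B. Suris. Integrable mappings of the standard type. \emph{Funct. Anal. Appl.}, 23:74--76, 1989.

\end{thebibliography}
\end{document}
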